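\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\rec}{rec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{A short route to tropical duals of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ilten and Len determined $\trop(X^*)$ from $\trop(X)$ when $X$ is a tropically smooth plane curve, or a tropically smooth surface in $\PP^3$ with generic valuations. We give a short proof of both results, including the multiplicities for curves. They follow from one criterion for tropical tangency, which holds in every dimension and is proved with linear algebra and Hensel's lemma. We also correct two details in the description of the individual faces of a surface.
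\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Setting}
Let $\KK$ be an algebraically closed field of characteristic zero, and let $\nu:\KK^*\to\RR$ be a non-trivial valuation that vanishes on $\QQ^*$. We write $\Gamma$ for the value group, and tropicalize points by applying $-\nu$ to each coordinate. Fix an irreducible form
\[
f=\sum_{u\in\A}c_ux^u\in\KK[x_0,\ldots,x_n],\qquad c_u\neq 0,
\]
of degree at least two in which every variable occurs. Let $X=V(f)\subset\PP^n$, and let $X^*$ be its projective dual. \emph{Throughout, $\trop(X)$ is smooth}: the numbers $\nu(c_u)$ induce a unimodular triangulation of $\conv\A$. A \emph{tropical tangent} at $p\in\trop(X)$ is a point of $\RR^n$ obtained by tropicalizing the tangent hyperplane at a smooth point $x\in X$ with $\trop(x)=p$.

N.~Ilten and Y.~Len \cite{IL} described the tropical tangents, and with them $\trop(X^*)$, for curves and for surfaces with generic valuations. Their proof row reduces the equations for tangency in several rounds. For each type of cell it then checks a list of conditions under which the Osserman--Payne lifting theorem applies to the reduced system. Multiplicities for curves require a separate computation of intersection numbers.

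In this paper we consider all rational linear combinations of the equations at once. In each combination, the least valuation of a term must occur twice. This condition is obviously necessary, and a single application of Hensel's lemma shows that it is sufficient. The argument does not depend on the dimension of $X$, so it also covers the higher dimensional hypersurfaces left open in \cite[\S10.3]{IL}. The multiplicities for curves then follow from balancing, and the list for surfaces follows from plane geometry.

We state the results in \S\ref{sec:curvesintro} and \S\ref{sec:surfacesintro}, and discuss earlier work in \S\ref{sec:related}. The necessary condition is derived in \S\ref{sec:tangent}, and its sufficiency is proved in \S\ref{sec:lifting} and \S\ref{sec:next}. We put it in geometric form in \S\ref{sec:cells}, and apply it to curves in \S\ref{sec:curves} and to surfaces in \S\ref{sec:surfaces}.

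\subsection{Results: plane curves}\label{sec:curvesintro}
We identify $\RR^n$ with $\RR^{n+1}/\RR(1,\ldots,1)$, representing each point $p$ by the vector with $p_0=0$. The images of the standard basis vectors are $e_0,\ldots,e_n$. We write $\rec P$ for the recession cone of a polyhedron $P$. The following is \cite[Theorem 1.1]{IL}.

\begin{thm}[See \S\ref{sec:curves}]\label{thm:curve}
Let $n=2$. As a weighted complex, $\trop(X^*)$ is the sum of the following pieces.
\begin{enumerate}
\item Each edge $E$ of $\trop(X)$ that is parallel to no $e_i$ gives $-E$, with multiplicity $1$.
\item Each vertex $p$ and index $i$ such that no edge at $p$ is parallel to $e_i$ give $-p-\RR_{\geq0}e_i$, with multiplicity $1$.
\item Each edge $E$ parallel to $e_i$ with $-e_i\notin\rec E$ gives $-E-\RR_{\geq0}e_i$, with multiplicity $2$.
\end{enumerate}
\end{thm}

\subsection{Results: surfaces and beyond}\label{sec:surfacesintro}
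For $p\in\RR^n$ and $u\in\A$, set
\[
\tau(p)=\max_{u\in\A}\big(p\cdot u-\nu(c_u)\big),\qquad \phi_u(p)=\tau(p)-p\cdot u+\nu(c_u)\geq 0.
\]
Thus $\phi_u(p)$ is the amount by which the valuation of $c_ux^u$ exceeds the least valuation of a term of $f$. Each simplex of the triangulation, with vertex set $\sigma\subset\A$, is dual to the \emph{cell}
\[
P=\{p\in\RR^n\mid \phi_u(p)=0\text{ for all }u\in\sigma\}.
\]
The cells of dimension less than $n$ make up $\trop(X)$. Every $\phi_u$ is affine on $P$, with integral slope. Following \cite[Definition 2.2]{IL}, we say that $X$ has \emph{generic valuations} if, for each $k\geq1$, the set of $p\in\trop(X)$ at which the $\phi_u$ take at most $\#\A-k$ distinct values has dimension at most $n-k$. For $k>n$ this means that the set is empty.

Let $P^\circ$ denote the relative interior of a polyhedron $P$, and $\langle P\rangle$ the linear space parallel to it. For $J\subset\{0,\ldots,n\}$, let $\langle J\rangle$ and $C_J$ be the subspace and the cone generated by $\{e_j\}_{j\in J}$. For a cell $P$ of $\trop(X)$, let $\cJ(P)$ be the collection of maximal sets $J$ satisfying
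\begin{equation}\label{eq:J}
\langle Q\rangle\cap\langle J\rangle=\langle P\rangle\cap\langle J\rangle\quad\text{for every cell $Q$ having $P$ as a facet.}
\end{equation}
Here $Q$ may have dimension $n$. Condition \eqref{eq:J} forces $\#J<n$, so the $e_j$ with $j\in J$ are linearly independent. We say that an affine function on $P$ \emph{varies along} $w\in\langle P\rangle$ if it is not constant in direction $w$.

\begin{defn}\label{def:T}
For $p\in P^\circ$, let $T(p)$ be the set of points
\[
-p-\sum_{j\in J}s_je_j,\qquad J\in\cJ(P),\quad s_j\geq 0,
\]
such that the following holds for each non-zero rational $w=\sum_{j\in J}w_je_j\in\langle P\rangle$.
\begin{itemize}
\item[$(\ast_w)$] In the list of the $s_j$ with $w_j\neq0$ and the $\phi_u(p)$ with $\phi_u$ varying along $w$, the minimum occurs at least twice.
\end{itemize}
\end{defn}

\begin{thm}[See \S\ref{sec:cells}]\label{thm:main}
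Let $P$ be a cell of $\trop(X)$ and $p\in P^\circ\cap\Gamma^n$. If $\dim P\leq1$, or if $X$ has generic valuations, then the set of tropical tangents at $p$ is $T(p)\cap\Gamma^n$. If $n=2$, or if $X$ has generic valuations, then
\[
\trop(X^*)=\bigcup_{p\in\trop(X)}T(p).
\]
\end{thm}

To make this explicit, we use lattice distances. For a facet $Q$ of $P$, let $\delta_Q$ be the affine function on $P$ that has primitive integral slope, is non-negative, and vanishes on $Q$. Set $\delta=\min_Q\delta_Q$, with $\delta=\infty$ if there are no facets. A facet $Q$ is \emph{nearest} to $p$ if $\delta_Q(p)=\delta(p)$. For vertices and edges we recover \cite[Theorems 1.5 and 1.7]{IL}.

\begin{cor}[See \S\ref{sec:cells}]\label{cor:edge}
If $p$ is a vertex, then $T(p)=\bigcup_{J\in\cJ(p)}(-p-C_J)$.

If $p\in E^\circ$ for an edge $E$, then $T(p)$ consists of the points $-p-\sum_{j\in J}s_je_j$ with $J\in\cJ(E)$ and $s_j\geq0$, restricted as follows when $\langle E\rangle\subset\langle J\rangle$. Let $J'\subset J$ be minimal with $\langle E\rangle\subset\langle J'\rangle$, and let $\mu=\min_{j\in J'}s_j$. Then one of the following must hold:
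\begin{enumerate}
\item $\mu\leq\delta(p)$, and $\mu$ is attained at least twice;
\item $\mu=\delta(p)$;
\item $\mu\geq\delta(p)$, and $p$ is the midpoint of $E$.
\end{enumerate}
\end{cor}

For a polyhedron $S$ contained in a cell, let $S^*$ be the closure of $\bigcup_{p\in S^\circ}T(p)$. The next statement extends \cite[Theorem 1.9]{IL} to all dimensions.

\begin{cor}[See \S\ref{sec:slide}]\label{cor:face}
If $J\in\cJ(P)$ and $\rec P\cap(-C_J)=\{0\}$, then $-P-C_J\subset P^*$, with equality when $\dim P=n-1$.
\end{cor}

Now let $n=3$, let $F$ be a two-face, and put $J=\{j\mid e_j\in\langle F\rangle\}$. If $J\neq\emptyset$, then $F$ has edges (Lemma \ref{lem:line}), and we set
\[
\pi(p)=-p-\delta(p)\sum_{j\in J}e_j.
\]
The domains of linearity of $\delta$ subdivide $F$. Below, $S$ is a cell of this subdivision that meets $F^\circ$, and $E_S$ is the set of edges of $F$ nearest to the points of $S^\circ$.

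\begin{thm}[See \S\ref{sec:surfaces}]\label{thm:surface}
Let $X\subset\PP^3$ have generic valuations. Then $\trop(X^*)$ is the union of the sets in Corollary \ref{cor:edge} and the following sets, taken over all $F$ and $S$.
\begin{enumerate}
\item If $J=\emptyset$, then $T(p)=\{-p\}$ for $p\in F^\circ$, and $F^*=-F$.

\item Suppose that all edges in $E_S$ are parallel to $e_j$, and that $J=\{j\}$ or $\dim S=2$. If $-e_j\notin\rec F$, then $S^*=\pi(S)-\RR_{\geq0}e_j$. Otherwise
\[
S^*=\pi(S')\cup\bigcup_q\big(\pi(q)-\RR_{\geq0}e_j\big).
\]
Here $S'$ is the union of the facets of $S$ that contain no segment parallel to $e_j$, and $q$ runs over the points where two such facets meet.

\item Suppose that $J=\{i,j\}$ and that $E_S$ consists of two parallel edges. If $S$ is bounded, then $S^*=\pi(S)-C_J$. If $S$ is a line, then $S^*=\pi(S)-\RR_{\geq0}(e_i+e_j)$. If $S=q+\RR_{\geq0}v$ with $v=v_ie_i+v_je_j$ primitive, order $i,j$ so that $v_i=-1$ if this is possible. Then $S^*=\pi(q)-D$, where
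\[
\begin{array}{l|l}
(v_i,v_j)&D\\ \hline
(-1,0)&\cone(e_j)\\
(-1,-1)&\cone(v)\cup\cone(e_i)\cup\cone(e_j)\\
(-1,\leq-2)&\cone(v,e_i)\cup\cone(e_j)\\
\text{otherwise}&\cone(v,e_i)\cup\cone(v,e_j).
\end{array}
\]

\item In all remaining cases, for $p\in S^\circ$ the set $T(p)$ consists of the points $\pi(p)-\sum_{j\in J}\lambda_je_j$ with $\lambda_j\geq0$ such that
\begin{itemize}
\item $\lambda_j=0$ if exactly one edge in $E_S$ is not parallel to $e_j$;
\item $\lambda_i\lambda_j=0$ if $J=\{i,j\}$ and the edges in $E_S$ have exactly two directions.
\end{itemize}
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.18]{IL}. We match the two lists in \S\ref{sec:compare}, where we also explain the two corrections.

\subsection{Related work}\label{sec:related}
The closest earlier work is \cite{IL}. We keep much of its notation, and we owe to it the variables $z_i$ used below, the idea of combining the equations linearly, the sets $\cJ(P)$, and the link between valuations of terms and lattice distances. None of its results is assumed. The sequel \cite{IL2} treats complete intersection curves, again by means of the lifting theorem of \cite{OP}.

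Our linear combinations are the \emph{Euler derivatives} of A.~Dickenstein and L.~Tabera \cite{DT}, who use them to characterize singular tropical hypersurfaces, building on the tropical discriminants of \cite{DFS}. In those papers the coefficients of a lift may be chosen freely, whereas here $f$ is fixed. Regarding a polynomial system as a set of linear conditions on its terms is standard for vertically parametrized systems, see for example \cite{HHR,Est}. From that point of view, Proposition \ref{prop:lift} is an elementary instance of the principle that transverse tropical intersections lift \cite{BJSST,OP}. The maximization in Lemma \ref{lem:slide} is the one that defines D.~Schmeidler's nucleolus \cite{Sch}. The lattice triangle argument in Lemma \ref{lem:basis} is of the kind used for tropical wave fronts by G.~Mikhalkin and M.~Shkolnikov \cite{MSh}.

\section{Tropical Tangents}\label{sec:tangent}
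\subsection{Tropical basics}
Besides the duality between cells and simplices \cite[\S3.1]{MS}, we use three standard facts. The last two are needed only for Theorem \ref{thm:curve}.
\begin{itemize}
\item[(F1)] If $h$ is a homomorphism of tori and $Y$ is a subvariety of its domain, then $\trop(\overline{h(Y)})$ is the image of $\trop(Y)$ under the induced linear map \cite[Corollary 3.2.13]{MS}.
\item[(F2)] The tropicalization of an irreducible curve is pure of dimension one and balanced: at each point, the primitive outgoing directions, weighted by multiplicity, sum to zero \cite[Theorem 3.3.5]{MS}.
\item[(F3)] If $Y$ is an irreducible curve and $Y\to\overline{h(Y)}$ is birational, then $\trop(\overline{h(Y)})$ is the sum of the images of the non-contracted edges of $\trop(Y)$. Each is counted with its multiplicity times the lattice length of the image of its primitive direction \cite[Theorem 1.1]{ST}, \cite[Theorem C.1]{OP}.
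\end{itemize}

\begin{lemma}\label{lem:line}
No cell contains a line parallel to $e_i$.
\end{lemma}
\begin{proof}
On such a line every $\phi_u$ would be affine and non-negative, hence constant. All $u\in\A$ would then have the same $i$th coordinate, so $f$ would be divisible by $x_i$ or would not involve $x_i$.
\end{proof}

\subsection{A necessary condition}
Set $x_0=1$, and let $W\subset(\KK^*)^n\times(\KK^*)^{n+1}$ be defined by
\[
f(x)=0,\qquad z_i=x_i\frac{\partial f}{\partial x_i}(x)\quad(i=0,\ldots,n).
\]
Projection to $x$ identifies $W$ with a dense open subset of $X$. The tangent hyperplane at $x$ is $(z_0/x_0:\cdots:z_n/x_n)$, which is a monomial function of $(x,z)$. We say that $(x,z)$ \emph{lies over} $(p,s)\in\RR^n\times\RR^{n+1}$ if
\[
\trop(x)=p,\qquad \trop(z_i)=\tau(p)-s_i\quad (i=0,\ldots,n).
\]
In that case the tangent hyperplane tropicalizes to $-p-\sum_is_ie_i$.

The rational linear combinations of the equations of $W$ are
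\begin{equation}\label{eq:euler}
\sum_{u\in\A}(w\cdot u-c)\,c_ux^u-\sum_{i=0}^nw_iz_i=0,\qquad (w,c)\in\QQ^{n+1}\times\QQ.
\end{equation}
Over $(p,s)$, the valuations of the terms of \eqref{eq:euler} are, after adding $\tau(p)$ to each,
\begin{equation}\label{eq:list}
\phi_u(p)\quad(w\cdot u\neq c),\qquad\qquad s_i\quad(w_i\neq0).
\end{equation}
Let $\Sigma$ be the set of $(p,s)$ such that, for every $(w,c)\neq0$, the minimum of the list \eqref{eq:list} occurs at least twice. Every point of $W$ lies over a point of $\Sigma$. For $(p,s)\in\Sigma$, taking $w=0$ shows that $p\in\trop(X)$, and taking $w$ to be a unit vector shows that $s_i\geq0$.

Only finitely many lists \eqref{eq:list} occur. Hence $\Sigma$ is a finite union of polyhedra, each defined by inequalities with integral slopes and constants in $\Gamma$. Since $\Gamma$ is a non-zero $\QQ$-vector space, the points with coordinates in $\Gamma$ are dense in any such polyhedron.

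\begin{ex}
Let $f=x_0^2+x_0x_1+x_0x_2+tx_1x_2$ with $\nu(t)=1$. The bounded edge of $\trop(X)$ consists of the points $p=(a,a)$ with $0\leq a\leq1$. For $w=(1,0,0)$ and $c=1$, equation \eqref{eq:euler} reads $x_0^2-tx_1x_2-z_0=0$, and the list is $a,\,1-a,\,s_0$. So $s_0=\delta(p)$, except at the midpoint, where the condition is $s_0\geq\delta(p)$.
\end{ex}

\section{Lifting}\label{sec:lifting}
We now prove the converse, under a hypothesis on $p$ alone.

\begin{defn}
An exponent $u\in\A$ is \emph{leading} at $p$ if it is not in the affine span of the $u'\in\A$ with $\phi_{u'}(p)<\phi_u(p)$. The point $p$ is \emph{regular} if the leading exponents satisfy no non-trivial linear relation whose coefficients sum to zero on every level set of $u\mapsto\phi_u(p)$.
\end{defn}

Let $R$ be the valuation ring of $\KK$. It is henselian, because $\KK$ is algebraically closed. We use Hensel's lemma in the following form: if the reductions of $r$ Laurent polynomials over $R$ vanish at a point of the torus where their Jacobian has rank $r$, then that point lifts to a common zero with coordinates in $R^*$ \cite[Theorem I.4.2]{Mil}.

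\begin{prop}\label{prop:lift}
If $(p,s)\in\Sigma$ has coordinates in $\Gamma$ and $p$ is regular, then some point of $W$ lies over $(p,s)$.
\end{prop}
\begin{proof}
Let $m_1,\ldots,m_N$ be the terms $c_ux^u$ and $z_i$. The \emph{level} of a term is the corresponding number $\phi_u(p)$ or $s_i$. The equations \eqref{eq:euler} have the form $\sum_\alpha\ell_\alpha m_\alpha=0$, where $\ell$ ranges over a subspace $L\subset\QQ^N$. The \emph{initial part} of $\ell\neq0$ is obtained by keeping only the terms of least level that occur in it. The initial parts of level $t$, together with $0$, form a vector space $L_t$. Let $N_t$ be the set of indices that occur in elements of $L_t$. We consider only those $t$ with $L_t\neq0$. The $L_t$ are the graded pieces of the filtration of $L$ by least level, so we may fix a basis $B$ of $L$ whose initial parts form bases of the $L_t$.

Since $(p,s)\in\Sigma$, the space $L_t\subset\QQ^{N_t}$ contains no unit vector. Its orthogonal complement therefore lies in no coordinate hyperplane, and so contains a vector $(b_\alpha)_{\alpha\in N_t}$ with no zero entry. Choose $\beta(t)\in N_t$, taking the index of a term of $f$ if there is one, and scale so that $b_{\beta(t)}=1$. For $\alpha\in N_t$, let $\chi_\alpha\in\ZZ^{2n+1}$ be the exponent vector of $m_\alpha/m_{\beta(t)}$.

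We claim that the $\chi_\alpha$, for all $t$ and all $\alpha\in N_t\setminus\{\beta(t)\}$, are linearly independent. If $m_\alpha=z_i$, then $\chi_\alpha$ is the only one of these vectors that involves $z_i$. So a relation can involve only ratios of terms of $f$. If $c_ux^u$ occurs in the initial part of \eqref{eq:euler}, then $w\cdot u\neq c$, while $w\cdot u'=c$ for every $u'$ of smaller level. Thus $u$ is leading, and the claim follows from regularity.

The points of $(\KK^*)^{2n+1}$ lying over $(p,s)$ form a coset of $(R^*)^{2n+1}$, on which the ratios $m_\alpha/m_{\beta(t)}$ are units. The group $R^*$ is divisible, so linearly independent characters take arbitrary prescribed values in $R^*$. Hence the coset contains a point $\xi$ at which $m_\alpha/m_{\beta(t)}=b_\alpha$ for all $t$ and all $\alpha\in N_t$.

Now substitute $(x,z)=\xi y$. If $\ell\in B$ has its initial part in $L_t$, divide the corresponding equation by $m_{\beta(t)}$. The result is a Laurent polynomial in $y$ over $R$, with reduction
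\[
\sum_{\alpha\in N_t}\ell_\alpha b_\alpha y^{\chi_\alpha}.
\]
This vanishes at $y=(1,\ldots,1)$, where its gradient is $\sum_{\alpha\in N_t\setminus\{\beta(t)\}}\ell_\alpha b_\alpha\chi_\alpha$. These gradients are linearly independent, by the claim and because deleting the coordinate $\beta(t)$ is injective on $L_t$. Hensel's lemma gives a common zero $y\in(R^*)^{2n+1}$, and $\xi y$ is the required point.
\end{proof}

\section{Next Order Terms}\label{sec:next}
Let $P$ be the cell dual to $\sigma$. Each facet $Q$ of $P$ is dual to a simplex $\sigma\cup\{u\}$, and $\phi_u=\delta_Q$ on $P$ by unimodularity. For no other $u'\notin\sigma$ does $\phi_{u'}$ vanish on $Q$.

\begin{lemma}\label{lem:dist}
Let $\psi$ be a non-constant, non-negative affine function on $P$ with integral slope. Then either $\psi=\delta_Q$ for a facet $Q$, or $\psi>\delta$ on $P^\circ$. In particular, the $\phi_u$ that are not constant on $P$ consist of one copy of each $\delta_Q$, together with functions exceeding $\delta$ on $P^\circ$.
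\end{lemma}
\begin{proof}
The minimum $c\geq0$ of $\psi$ is attained on a minimal face $G$ of $P$. Since $G$ is dual to a unimodular simplex, the $\delta_Q$ with $Q\supset G$ are integral coordinates on $P$ modulo $\langle G\rangle$. In these coordinates $P$ agrees with the positive orthant near $G$. Thus $\psi=c+\sum_{Q\supset G}k_Q\delta_Q$ with non-negative integers $k_Q$, not all zero. Each $\delta_Q$ is positive on $P^\circ$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $P$ be a cell of $\trop(X)$ and $p\in P^\circ$. If $X$ has generic valuations, or if $\dim P\leq1$, then $p$ is regular.
\end{lemma}
\begin{proof}
Suppose that $X$ has generic valuations, and that the $\phi_u(p)$ take $\#\A-k$ values. The vectors $(\gamma_u)_{u\in\A}$ that sum to zero on each level set form a space of dimension $k$. Let $V$ be its image under $\gamma\mapsto\sum\gamma_uu$. Moving $p$ slightly along $V^\perp\subset\RR^n$ preserves all equalities among the $\phi_u(p)$, and keeps $p$ in $\trop(X)$. Hence $n-\dim V\leq n-k$, so the map is injective and $p$ is regular.

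Suppose instead that $\dim P\leq1$. If $\sigma$ is a maximal simplex, then only its vertices are leading, and they are linearly independent. Otherwise $P$ is an edge with an endpoint, and $\sigma$ spans a hyperplane in the affine span of $\A$. An exponent $u$ lies off this hyperplane exactly when $\phi_u$ is not constant on $P$. By Lemma \ref{lem:dist}, the leading exponents outside $\sigma$ are those of the endpoints nearest to $p$. If there is only one, all leading exponents are again independent. If there are two, say $u$ and $u'$, then $\phi_u-\phi_{u'}$ is not constant on $P$. So $u-u'$ is not parallel to the affine span of $\sigma$, and $p$ is regular.
\end{proof}

\section{Tangents Along a Cell}\label{sec:cells}
It remains to identify $\Sigma$ with the set in Definition \ref{def:T}.

\begin{lemma}\label{lem:translate}
Let $P$ be a cell of $\trop(X)$ and $p\in P^\circ$. Then $(p,s)\in\Sigma$ if and only if $s$ is non-negative and is supported on some $J\in\cJ(P)$ for which all conditions $(\ast_w)$ hold.
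\end{lemma}
\begin{proof}
Let $P$ be dual to $\sigma$, and write $\bar w=\sum w_ie_i$ for $w\in\QQ^{n+1}$. Then $\bar w\in\langle P\rangle$ exactly when $w\cdot u$ takes a constant value $c$ on $\sigma$. In that case $\phi_u$ varies along $\bar w$ exactly when $w\cdot u\neq c$. The cells $Q$ in \eqref{eq:J} are dual to the simplices $\sigma\setminus\{u\}$. So \eqref{eq:J} says that there is no pair $(w,c)$, with $w$ supported on $J$, such that $w\cdot u\neq c$ for exactly one $u\in\sigma$. Equivalently, it says that $\langle Q\rangle\not\subset\langle P\rangle+\langle J\rangle$ for each $Q$.

Let $(p,s)\in\Sigma$. The support of $s$ satisfies \eqref{eq:J}, since otherwise some list \eqref{eq:list} would contain exactly one zero. Enlarge the support to a set $J\in\cJ(P)$. Each $(\ast_w)$ is then one of the conditions defining $\Sigma$.

Conversely, let $s$ and $J$ be as in the statement, and take $(w,c)\neq0$. The list \eqref{eq:list} is non-negative. It contains a zero for each $u\in\sigma$ with $w\cdot u\neq c$, and for each $i\notin J$ with $w_i\neq0$. If there are at least two such indices, we are done. If there are none, the list is that of $(\ast_{\bar w})$. A single index $u$ is excluded by \eqref{eq:J}. A single index $i$ would give $e_i\in\langle P\rangle+\langle J\rangle$, contradicting the maximality of $J$.
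\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first claim follows from Proposition \ref{prop:lift} and Lemmas \ref{lem:regular} and \ref{lem:translate}. Under the hypotheses of the second claim, every point of $\trop(X)$ is regular. Since $\Sigma$ is closed and its points with coordinates in $\Gamma$ are dense, we get
\begin{equation}\label{eq:tropW}
\trop(W)=\{(p,\tau(p)-s_0,\ldots,\tau(p)-s_n)\mid(p,s)\in\Sigma\}.
\end{equation}
Now apply (F1) to the dominant monomial map $W\to X^*$.
\end{proof}

By the same density, when $X$ has generic valuations, the sets $P^*$ and $S^*$ of \S\ref{sec:surfacesintro} are the closures of the sets of tropical tangents at points of $P^\circ$ and $S^\circ$. This is how they are defined in \cite{IL}.

\begin{proof}[Proof of Corollary \ref{cor:edge}]
If $\langle P\rangle\cap\langle J\rangle=0$, there is no condition $(\ast_w)$. Otherwise $P$ is an edge, and $w$ is unique up to scaling, with support $J'$. By Lemma \ref{lem:dist}, $(\ast_w)$ asks for a repeated minimum in the list made of the $s_j$ with $j\in J'$ and one copy of $\delta(p)$ for each endpoint nearest to $p$. This is the stated condition.
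\end{proof}

\section{Curves}\label{sec:curves}
\begin{proof}[Proof of Theorem \ref{thm:curve}]
For an edge $E$, we have $\cJ(E)=\{\{i\}\}$ if $E$ is parallel to $e_i$, and $\cJ(E)=\{\emptyset\}$ if it is parallel to no $e_i$. For a vertex $p$, the non-empty members of $\cJ(p)$ are the sets $\{i\}$ such that no edge at $p$ is parallel to $e_i$. By \eqref{eq:tropW} and Lemmas \ref{lem:dist} and \ref{lem:translate}, $\trop(W)$ consists of the following pieces, where all coordinates of $s$ not mentioned are zero:
\begin{itemize}
\item[(a)] over each edge $E$, the graph of $s_i=\delta$ if $E$ is parallel to $e_i$, and of $s=0$ if $E$ is parallel to no $e_i$;
\item[(b)] over the midpoint $p$ of each bounded edge parallel to $e_i$, the ray $s_i\geq\delta(p)$;
\item[(c)] over each vertex with no edge parallel to $e_i$, the ray $s_i\geq0$.
\end{itemize}

The edges of $\trop(X)$ have multiplicity $1$, so by (F3) for $W\to X$ the same holds for the edges in (a). For the rays, we apply (F2) to the coordinate $\tau-s_i$. This has slope $-1$ on the ray in question and slope $0$ on any other ray over the same point. The multiplicity of the ray is therefore the sum of the outgoing slopes of $\tau-s_i$ along the edges in (a). In (b), $\tau$ is affine and $\delta$ has outgoing slope $-1$ on both sides, so the multiplicity is $2$. In (c), $s_i$ vanishes along all three edges. Up to integral affine coordinates and the addition of an affine function, $\tau$ is $\max(0,p_1,p_2)$ near the vertex. Its outgoing slopes are $0,0,1$, so the multiplicity is $1$.

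By biduality \cite[Chapter 1, Theorem 1.1]{GKZ}, the map $W\to X^*$ is birational. So (F3) applies to $(p,s)\mapsto-p-\sum s_ie_i$. The edges parallel to no $e_i$ give the pieces (1), and the rays (c) give the pieces (2).

Let $E$ be parallel to $e_i$. It is not a line, by Lemma \ref{lem:line}. Move along $E$ in direction $e_i$. Where $\delta$ increases, the primitive direction of the graph maps to $-2e_i$. Where $\delta$ decreases, the graph is contracted. Thus a ray $E$ in direction $-e_i$ contributes nothing, and a ray $E$ in direction $e_i$ contributes $-E=-E-\RR_{\geq0}e_i$ with multiplicity $2$. If $E$ is bounded, its first half maps onto $-E$ with multiplicity $2$. The ray (b) maps onto the rest of $-E-\RR_{\geq0}e_i$, also with multiplicity $2$. This gives the pieces (3).
\end{proof}

\section{Surfaces}\label{sec:surfaces}
\subsection{Two lemmas}\label{sec:slide}
The first lemma finds a point of tangency for a given tropical hyperplane. It and Corollary \ref{cor:face} hold for every $n$.

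\begin{lemma}\label{lem:slide}
Consider finitely many affine functions on a real vector space, and suppose that the set $\Omega$ where all are positive is non-empty and bounded. Then $\Omega$ has a point at which, for every $w\neq0$, the minimum of the functions varying along $w$ occurs at least twice.
\end{lemma}
\begin{proof}
List the values of the functions in increasing order, and maximize this list lexicographically over the compact set $\overline\Omega$. A maximizing point lies in $\Omega$. If the minimum for some $w$ occurred there only once, a small step in direction $w$ or $-w$ would increase the list.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:face}]
Let $P$ be dual to $\sigma$, and fix $p'\in P^\circ$ and $s'\in C_J^\circ$. For $h\in\langle P\rangle\cap\langle J\rangle$, put $p=p'+h$ and $\sum_{j\in J}s_je_j=s'-h$. Regard the $s_j$, and the $\phi_u(p)$ with $u\notin\sigma$ extended affinely from $P$, as functions of $h$. They are all positive exactly when $p\in P^\circ$ and $s'-h\in C_J^\circ$. By hypothesis this set of $h$ is bounded. Lemma \ref{lem:slide} gives a point $p\in P^\circ$ with $-p'-s'\in T(p)$. If $\dim P=n-1$, then $\cJ(P)$ has the single member $\{j\mid e_j\in\langle P\rangle\}$, which gives the reverse inclusion.
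\end{proof}

From now on $n=3$, $X$ has generic valuations, and $F$ is a two-face.

\begin{lemma}\label{lem:basis}
If two non-parallel edges $E,E'$ of $F$ are both nearest to $q\in F^\circ$, then the slopes of $\delta_E$ and $\delta_{E'}$ form a lattice basis.
\end{lemma}
\begin{proof}
Otherwise the triangle spanned by $0$ and the two slopes contains a further lattice point. The slopes are primitive, so this point is the slope of $\psi=a\delta_E+b\delta_{E'}$ with $a,b>0$ and $a+b\leq1$. Then $\psi$ is non-negative on $F$, vanishes identically on no edge, and satisfies $\psi(q)\leq\delta(q)$. This contradicts Lemma \ref{lem:dist}.
\end{proof}

\subsection{Two-faces}
\begin{proof}[Proof of Theorem \ref{thm:surface}]
By Theorem \ref{thm:main}, we only have to verify (1)--(4). We have $\cJ(F)=\{J\}$, which gives (1). Assume that $J\neq\emptyset$. Near a point of $S^\circ$, the cell $S$ is cut out of $F$ by $\#E_S-1$ equations. Together with generic valuations, this gives $\#E_S=3-\dim S$.

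Let $p\in S^\circ$ and put $\lambda_j=s_j-\delta(p)$. By Lemma \ref{lem:dist}, condition $(\ast_{e_j})$ forces $\lambda_j\geq0$. The points of $T(p)$ thus have the form $\pi(p)-\lambda$ with $\lambda=\sum\lambda_je_j\in C_J$. Let $k(w)$ be the number of edges in $E_S$ that are not parallel to $w$. For $\lambda\in C_J$, Lemma \ref{lem:dist} shows:
\begin{itemize}
\item if $k(w)\geq2$, then $(\ast_w)$ holds;
\item if $k(w)=1$, then $(\ast_w)$ says that $\lambda_j=0$ for some $j$ with $w_j\neq0$.
\end{itemize}
In case (4) we have $k(w)\geq1$ for all non-zero $w\in\langle J\rangle$, with one exception, and since $\#E_S\leq3$ these two rules are the stated conditions. The exception is when $J=\{i,j\}$ and $E_S$ is a single edge, parallel to neither $e_i$ nor $e_j$. There the rules give $\lambda=0$, and this also satisfies $(\ast_w)$ for $w$ parallel to the edge. This proves (4).

In cases (2) and (3), the edges in $E_S$ are parallel to a primitive vector $v$. Put $I=\{j\}$ in case (2) and $I=J$ in case (3), so that $v\in\langle I\rangle$. The two rules give
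\[
T(p)=\{\pi(p)-\lambda\mid\lambda\in C_I\text{ and $(\ast_v)$ holds}\}.
\]
Note that $\delta$ is constant in direction $v$ on $S$, and that $\rec S\cap\RR v=\rec F\cap\RR v$. There are three possibilities.

\smallskip
\emph{Both $v$ and $-v$ lie in $\rec F$.} Then no $\phi_u$ varies along $v$. By Lemma \ref{lem:line}, we are in case (3) with $S$ a line and $v_iv_j\neq0$. Condition $(\ast_v)$ says that $\lambda_i=\lambda_j$, as claimed. We exclude this situation from now on.

\smallskip
\emph{Neither $v$ nor $-v$ lies in $\rec F\cap(-C_I)$.} Fix $p'\in S^\circ$ and $\lambda'\in C_I^\circ$, and put $p=p'+tv$ and $\lambda=\lambda'-tv$. Consider the functions of $t$ given by the $\lambda_j$ with $v_j\neq0$, and by $\phi_u(p)-\delta(p')$ for $\phi_u$ varying along $v$, extended affinely from $F$. They are all positive exactly when $p\in S^\circ$ and $\lambda\in C_I^\circ$, which is a bounded interval of $t$. By Lemma \ref{lem:slide}, $(\ast_v)$ holds for some $t$ in this interval. Since $\pi(p)-\lambda=\pi(p')-\lambda'$, we obtain
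\[
S^*=\pi(S)-C_I.
\]
This proves (2) when $-e_j\notin\rec F$, and (3) when $S$ is bounded. It also proves (3) for a ray in a direction $v\notin-C_J$, since for such $v$ we have $\cone(v,e_i,e_j)=\cone(v,e_i)\cup\cone(v,e_j)$.

\smallskip
\emph{After a change of sign, $v\in\rec F\cap(-C_I)$.} Each $p\in S^\circ$ can be written as $q+tv$, where $t>0$ and $q$ is the endpoint of the ray $(p+\RR v)\cap S$. Since $\delta(q)=\delta(p)>0$, we have $q\in F^\circ$. Let $r$ be the number of edges outside $E_S$ that are nearest to $q$. None of them is parallel to $v$. Counting nearest edges as above, we have $r=2$ if $\dim S=2$ and $q$ is a vertex of $S$, and $r=1$ otherwise.

Any $\phi_u$ that varies along $v$ has slope at least $1$ in direction $v$, because $v\in\rec F$. For the $r$ edges just mentioned the slope is exactly $1$, by Lemma \ref{lem:basis}. Applying Lemma \ref{lem:dist} at $q$, we see that the least value of these $\phi_u$ at $p$ is $\delta(p)+t$, and that it occurs $r$ times. Hence $T(p)$ consists of the points
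\[
\pi(q)-(tv+\lambda),\qquad\lambda\in C_I,
\]
for which the minimum is repeated in the list made of $r$ copies of $t$ and the $\lambda_j$ with $v_j\neq0$.

In case (2) we have $v=-e_j$. The condition is $\lambda_j=t$ if $r=1$, and $\lambda_j\geq t$ if $r=2$. Letting $q$ vary and taking the closure completes the proof of (2).

In case (3) we have $r=1$, and $D$ is the closure of the set of allowed vectors $tv+\lambda$. If $v=-e_i$, then $\lambda_i=t$ and $\lambda_j$ is free, so $D=\cone(e_j)$. Otherwise $v_i,v_j<0$, and the minimum of $t,\lambda_i,\lambda_j$ must be repeated. With $g=v+e_i+e_j$, this gives
\[
D=\cone(g,v)\cup\cone(g,e_i)\cup\cone(g,e_j).
\]
If $v_i=v_j=-1$, then $g=0$ and we get the second row of the table. If $v_i=-1$ and $v_j\leq-2$, then $g$ is a positive multiple of $-e_j$ and we get the third row. If $v_i,v_j\leq-2$, then $g$ and $v$ lie in $-C_J^\circ$, so both $D$ and the set in the last row equal $\langle J\rangle\setminus C_J^\circ$.
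\end{proof}

\subsection{Comparison with the original list}\label{sec:compare}
Part (1) of Theorem \ref{thm:surface} is Proposition 1.10 of \cite{IL}. Part (2) contains Propositions 1.12(2) and 1.15, part (3) is Proposition 1.16, and part (4) combines Propositions 1.12(1) and 1.14. Two points require comment.

First, the table in \cite[Proposition 1.16]{IL} depends on whether the ray $S=q+\RR_{\geq0}v$ is \emph{purely primitive}. This means that the distance to the third edge nearest to $q$ has slope $1$ in direction $v$. By Lemma \ref{lem:basis}, every such ray is purely primitive. The rows $(-1,<-1)$ and $(<-1,-1)$ of that table are marked as applying only to rays that are not purely primitive. They should apply to all rays, as the proof in \cite[\S9.3]{IL} indicates. With this reading the two tables agree.

Second, suppose that $J=\{j\}$ and $-e_j\in\rec F$. In place of the second formula of our part (2), \cite[Proposition 1.12(3)]{IL} lists the set
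\[
G=\bigcup_E(-E)\cup\bigcup_q(-q-\RR_{\geq0}e_j),
\]
where $E$ runs over the edges of $F$ not parallel to $e_j$, and $q$ over the vertices where two of them meet. Both $G$ and our formula lie in the closure of the sets from part (4). For our formula, apply part (4) at the points of $S'\cap F^\circ$. For $G$, apply it to the cell whose only nearest edge is $E$, and to the cell whose nearest edges are the two edges at $q$. So the two lists have the same union, and \cite[Theorem 1.18]{IL} follows. The equality $F^*=G$ asserted in \cite[Proposition 1.12(3)]{IL} can fail, however.

\begin{ex}
Let $f=x_0^3+x_0x_2x_3+x_0^2x_1+x_1^2x_2$, whose Newton polytope is a unimodular simplex. The face
\[
F=\{p\in\RR^3\mid p_2+p_3=0,\ p_1\leq0,\ 2p_1+p_2\leq0\}
\]
has $J=\{1\}$ and $-e_1\in\rec F$. On the two-dimensional cell where $\delta=-2p_1-p_2$, the map $\pi(p)=(p_1+p_2,-p_2,-p_3)$ is injective. Hence $F^*$ has dimension two, while $G$ has dimension one.
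\end{ex}

\end{document}
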